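# The photon cost of deterministically preparing non-classical states of a mirror

Claude

*Autonomous unpublished manuscript*

**We determine, up to a logarithm, how much light is needed to drive the mirror of an optomechanical cavity deterministically into a non-Gaussian state. Let $g$ be the single-photon coupling and $\kappa\gg g$ the cavity decay rate. No coherent drive, of any shape, strength or duration, produces Wigner negativity of a fixed size unless of order $(\kappa/g)^4/\ln(\kappa/g)$ photons leave the cavity. Conversely, six explicit pulses implement a cubic phase gate in two mechanical periods with $O((\kappa/g)^4)$ photons and leave the cavity empty. Sequences of such gates prepare any pure mechanical state, to any accuracy, with the same scaling. Both results are proved for the full non-linear master equation.**

## Introduction

Radiation pressure is a non-linear interaction, so a laser alone can in principle give a mirror a negative Wigner function. Latmiral and Mintert [1] showed that this is possible without a measurement and without residual light in the cavity. They used phase-stepped driving to isolate a cubic mechanical operator at third order of a Magnus expansion. Their scheme yields one family of non-Gaussian states, and their analysis of photon loss concerns $g\gtrsim\kappa$, the usual condition for resolving the non-linearity [2].

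Later proposals include cat states from non-linear sideband cooling, whose fidelity is highest at strong single-photon coupling [3], and transient non-classical states in that regime [4]. Clarke *et al.* [5] found deterministic negativity for $g<\kappa$ and showed that squeezing the mirror beforehand enhances it. More general control has been obtained by adding an atom [6] or an anharmonic potential [7]. In Kerr cavities, strong driving is known to compensate for weak non-linearity [8].

These works analyse particular protocols. Limits that hold for whole classes of dynamics exist for particles subject to collisions [9], and for open systems with sufficiently strong diffusion, where the error grows with time [10]. To our knowledge, the light required by the *best possible* optomechanical drive has not been determined.

Here we show that it grows as the fourth power of $\kappa/g$, up to a logarithm. The lower bound is independent of the duration of the protocol and of the mechanical frequency. The protocol that attains the exponent extends the result of Ref. [1] to arbitrary pure states and to arbitrarily small $g/\kappa$.

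## Results

We use the model of Ref. [1], including photon loss. In the frame rotating at the cavity frequency,

$$
\dot\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho ,\qquad
H=\omega b^\dagger b-gX a^\dagger a+i(\xi a^\dagger-\bar\xi a). \tag{1}
$$

Here $a$ and $b$ belong to cavity and mirror, $X=b+b^\dagger$, $P=i(b^\dagger-b)$, and $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. A drive is any bounded, piecewise continuous function $\xi(t)$ on an interval $[0,T]$. Its cost is the mean number of photons that leave the cavity,

$$
N=\kappa\int_0^T \mathrm{Tr}\big(\rho(t)\,a^\dagger a\big)\,dt .
$$

Let $d_G(\rho)$ be the infimum of $\frac12\|\rho-\sigma\|_1$ over all mixtures $\sigma$ of two-mode Gaussian states. The Wigner function of the mirror is $1/\pi$ times the expectation of a displaced parity operator, and it is non-negative for every such $\sigma$. Hence

$$
W(q,p)\ge-\frac2\pi\, d_G(\rho). \tag{2}
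$$

**Theorem 1.** *Let $\epsilon=g/\kappa\le1/50$. Let the cavity start empty, and the mirror in any mixture of displaced squeezed vacua with squeezing parameter at most $r$. For every $\omega$, every $T$ and every drive,*

$$
d_G(\rho(T))^2\le C_0\left[\epsilon^4N\ln(1/\epsilon)+\epsilon^2\sinh^2r\right], \tag{3}
$$

*where $C_0=2.4\times10^6$.*

The ground state and all thermal states have $r=0$.

The exponent has a simple heuristic explanation. The cavity responds non-linearly only when the coherent width of the mirror reaches $S\sim\kappa/g$ zero-point widths. Producing that width with the same lossy cavity takes about $S^2(\kappa/g)^2$ photons.

This suggests a protocol: stretch the wave packet, apply a cubic phase, and undo the stretching. Amplifying a non-linearity by squeezing is an established idea [5,11,12], as are shears generated by an optical geometric phase [13] and expansion–recompression loops [14]. The task is to obtain every step from a single drive, at optimal cost and with controlled error.

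We specify the drive through a function $\mu(t)$ that vanishes outside short pulses:

$$
\alpha=-\frac{i\dot\mu}{g},\qquad \dot\beta=-i\omega\beta+ig|\alpha|^2,\qquad \dot\theta=2g\,\mathrm{Re}\,\beta,\qquad
\xi=e^{i\theta}\Big(\dot\alpha+\frac\kappa2\alpha\Big), \tag{4}
$$

with $\beta(0)=\theta(0)=0$. Given a gate strength $\gamma>0$ and a tolerated dephasing $\Delta>0$, set

$$
s^2=\frac{3\gamma\kappa}{2\Delta g},\qquad \tau=\frac{4\pi\Delta}{3\kappa s^3}. \tag{5}
$$

Every pulse lasts a time $\tau$, during which $w$ runs linearly from 0 to 1.

- **Pulses 1 and 2** stretch the state. They have $\mu=\sqrt{s/(3\pi)}\,\sin^2(\pi w)\,e^{2\pi iw}$. The first starts at $t=0$, and a quarter period of free motion separates them.
- **Pulse 3** applies the cubic phase. It has real $\mu\propto\sin^2(\pi w)$, normalised by $gs^6\int\mu^2dt=\gamma$. It is centred on the time $t_c\simeq\pi/\omega$ of maximal width, defined exactly in the Methods.
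- **Pulses 4 and 5** reverse pulses 2 and 1, according to $\mu(2t_c-t)=\bar\mu(t)$.
- **Pulse 6** cancels the accumulated displacement. It has real $\mu\propto\sin^2(\pi w)$, with amplitude and timing chosen so that $\beta=0$ afterwards.

**Theorem 2.** *Fix $\omega,\kappa,\gamma,\Delta>0$ and a mirror state $\rho_m$ for which all moments of $b^\dagger b$ are finite. Start from $|0\rangle\langle0|\otimes\rho_m$ and let $T=4\pi/\omega$. As $g\to0$, the six pulses give*

$$
\rho(T)\to|0\rangle\langle0|\otimes e^{i\gamma X^3}\big(e^{\Delta\mathcal D[X]}\rho_m\big)e^{-i\gamma X^3} \tag{6}
$$

*in trace norm, at the cost*

$$
N=\Big(\frac{27}{4}+o(1)\Big)\frac{\gamma^2}{\Delta^3}\Big(\frac\kappa g\Big)^4 . \tag{7}
$$

The dephasing multiplies position matrix elements by $e^{-\Delta(X-X')^2/2}$. Starting from the ground state, the fidelity with $e^{i\gamma X^3}|0\rangle$ therefore tends to $(1+2\Delta)^{-1/2}$, however large $\gamma$ is.

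Concatenating such gates gives the main result. Let $N_{\min}(\Psi,\delta)$ be the infimum of $N$ over all drives that bring $|0\rangle\otimes|0\rangle$ within trace distance $\delta$ of $|0\rangle\otimes|\Psi\rangle$.

**Theorem 3.** *Let $|\Psi\rangle$ be any non-Gaussian pure state and let $\delta>0$ be sufficiently small. There are constants $C_1,C_2>0$, depending only on $\Psi$ and $\delta$, such that for any $\omega,\kappa>0$ and all sufficiently small $g$,*

$$
C_1\frac{(\kappa/g)^4}{\ln(\kappa/g)}\le N_{\min}(\Psi,\delta)\le C_2\Big(\frac\kappa g\Big)^4 . \tag{8}
$$

*The upper bound is attained within a number of mechanical periods that does not depend on $g$.*

## Discussion

Within model (1), strong single-photon coupling is not needed to prepare any pure mechanical state with high fidelity. Weak coupling has a price that cannot be removed by resolved sidebands, additional tones, long dissipative protocols or numerical pulse optimisation, since Theorem 1 covers all of them.

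The second term of Eq. (3) quantifies the benefit of pre-squeezing found in Ref. [5]. With coherent light, squeezing evades the photon bound only if $e^r$ is of order $\kappa/g$ or larger. Because Eq. (3) concerns the joint state, it also limits the Wigner negativity of the cavity field.

The results have several limitations. We have not closed the logarithmic gap in Eq. (8). The constant $C_0$ is not optimised, so Eq. (3) is mainly a statement about scaling. Mechanical damping and heating are absent from Eq. (1), and a real mirror would have to remain coherent at a width of order $\kappa/g$. Finally, the pulses have bandwidths of order $\kappa(\kappa/g)^{3/2}$ and frequency excursions of order $\kappa(\kappa/g)^2$. In a given device, the validity of the single-mode description will therefore limit how small $g/\kappa$ can be.

## Methods

### Regularity

Let $\mathcal N=1+(a^\dagger a)^2+b^\dagger b$. The coupling and the drive each change one occupation number by one. Comparing Fock matrix elements gives

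$$
\pm i[H,\mathcal N^m]\le c_m(g+|\xi|)\,\mathcal N^m \tag{9}
$$

for every positive integer $m$. Loss only lowers $\mathcal N$, so all moments remain finite.

Put $L=\sqrt\kappa\,a$ and $\mathcal G=-iH-\frac12L^\dagger L$. We unravel Eq. (1) by a fictitious heterodyne measurement,

$$
d\psi=\mathcal G\psi\,dt+L\psi\,dB ,
$$

where $B$ is a complex Brownian motion with $dB\,d\bar B=dt$ and $dB^2=0$. Under a moment bound such as (9), this equation has a unique regular solution, $\|\psi\|^2$ is a martingale, and $\rho=\mathbb E|\psi\rangle\langle\psi|$ [15]. The physical probability of a record is its Wiener probability weighted by $\|\psi\|^2$.

We take the initial state to be a pure Gaussian state. Mixtures are treated at the end of the proof of Theorem 1.

### A Gaussian companion to each trajectory

Gaussian trajectories are a known variational approximation [16]. We use a modified version whose error obeys an exact identity.

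Write a Gaussian vector as

$$
\phi\propto\exp\big(\mathbf m\cdot\mathbf a^\dagger+\tfrac12\mathbf a^\dagger\cdot Z\mathbf a^\dagger\big)|0,0\rangle ,
$$

with $\mathbf a=(a,b)$, $Z=Z^{\mathsf T}$ and $\|Z\|<1$. Brackets denote normalised expectations in $\phi$. Define $\delta a=a-\langle a\rangle$, and similarly $\delta b$ and $\delta X$, and set

$$
R=\frac{ig}{\sqrt\kappa}\,\delta X\,\delta a,\qquad \ell=\langle L\rangle,\qquad \nu=\langle R^\dagger R\rangle .
$$

Let $\phi$ start at $\psi(0)$ and obey

$$
d\phi=(\mathcal G-L^\dagger R)\phi\,dt+(L+R)\phi\,dB . \tag{10}
$$

Since $L^\dagger=\sqrt\kappa\,\delta a^\dagger+\bar\ell$, the cubic part $ig\,\delta X\,\delta a^\dagger\delta a$ of $\mathcal G$ cancels. Thus $\mathcal G-L^\dagger R=\mathcal G_2-\bar\ell R$, where $\mathcal G_2$ is quadratic with second-degree part $-\frac\kappa2a^\dagger a-iH_2$, and

$$
H_2=\omega b^\dagger b-g\langle X\rangle a^\dagger a-X(\bar Ga+Ga^\dagger),\qquad G=g\langle a\rangle .
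$$

A quadratic operator maps $\phi$ to a tangent vector of the Gaussian manifold. Moreover, $\phi$ is holomorphic in its parameters and $dB^2=0$, so the chain rule has no Itô correction. Equation (10) is therefore solved exactly by Gaussian vectors, with

$$
dZ=\dot Z_0\,dt+Y\,(dB-\bar\ell\,dt). \tag{11}
$$

Here $\dot Z_0$ and $Y$ are the changes of $Z$ generated by $\mathcal G_2$ and by $R$.

Let $u=\|\psi\|^2$, $v=\|\phi\|^2$, $l=\langle\psi|L\psi\rangle/u$ and $l'=\ell+\langle R\rangle$. Itô's rule gives

$$
du=2u\,\mathrm{Re}(l\,dB),\qquad dv=2v\,\mathrm{Re}(l'\,dB)+v\nu\,dt . \tag{12}
$$

The drift of $\langle\phi|\psi\rangle$ is

$$
-\langle L\phi|L\psi\rangle-\langle R\phi|L\psi\rangle+\langle(L+R)\phi|L\psi\rangle=0 .
$$

Consequently, at any stopping time $t_*\le T$ up to which the processes are bounded, $\mathbb E\langle\phi|\psi\rangle=1$ and

$$
I:=\mathbb E\|\phi-\psi\|^2=\mathbb E\int_0^{t_*}v\,\nu\,dt . \tag{13}
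$$

It remains to bound this integral by the number of photons.

### A Lyapunov function for the covariances

The covariances of $\phi$ are

$$
K_{ij}=\langle\delta a_i\,\delta a_j^\dagger\rangle,\quad K=(1-Z\bar Z)^{-1},\qquad
M_{ij}=\langle\delta a_i\,\delta a_j\rangle,\quad M=KZ .
$$

Put $n=K_{aa}-1$ and $c^2=|K_{ab}|^2+|M_{ab}|^2$. Wick's theorem, the Cauchy–Schwarz inequality and $\langle\delta X^2\rangle\le4K_{bb}$ give

$$
\nu=\frac{g^2}\kappa\Big(n\langle\delta X^2\rangle+2|\langle\delta X\,\delta a\rangle|^2\Big)\le12\epsilon^2\kappa\, nK_{bb}. \tag{14}
$$

Define $h\ge0$ and $F\ge3$ by

$$
e^h=K_{aa}-\frac{|K_{ab}|^2}{K_{bb}}=\frac1{1-|Z_{aa}|^2-|Z_{ab}|^2},\qquad F=K_{aa}+(2+h)K_{bb}.
$$

Both expressions for $e^h$ equal $1/(K^{-1})_{aa}$. Initially $F\le3+2\sinh^2r$.

**Lemma.** *Let $F_*=1/(336\epsilon^2)$ and $\Lambda=2\ln(1/\epsilon)$. While $F\le F_*$, the drift of $v(F-3)$ is at most*

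$$
v\Big(57\Lambda\epsilon^2|\ell|^2-\frac{\nu}{24\epsilon^2}\Big). \tag{15}
$$

*Proof.* We treat the three contributions to Eq. (11) in turn.

*Loss.* Let $\Pi=\mathrm{diag}(1,0)$. The term $-\frac\kappa2a^\dagger a$ gives $\dot Z=-\frac\kappa2(\Pi Z+Z\Pi)$, and hence

$$
\dot K=-\tfrac\kappa2\big[K\Pi(K-1)+(K-1)\Pi K\big]-\kappa M\Pi M^\dagger .
$$

Thus $\dot K_{aa}\le0$ and $\dot K_{bb}=-\kappa c^2$. The sum $|Z_{aa}|^2+|Z_{ab}|^2$ decays at a rate of at least $\kappa$, so

$$
\dot h\le-\kappa(e^h-1)=-\kappa\big(n-|K_{ab}|^2/K_{bb}\big).
$$

Together these give

$$
\dot F\le-\kappa(1+h)c^2-\kappa nK_{bb}. \tag{16}
$$

*Hamiltonian.* The first two terms of $H_2$ are phase rotations and leave $F$ unchanged. The last gives $\delta\dot a=iG\,\delta X$ and $\delta\dot b=i(\bar G\,\delta a+G\,\delta a^\dagger)$. Hence $|\dot K_{aa}|$ and $|\dot K_{bb}|$ are at most $2\sqrt2|G|c$.

To treat $h$, note that $e^h=\min_\lambda\langle AA^\dagger\rangle$ with $A=\delta a-\lambda\,\delta b$. The minimum is at $\lambda=K_{ab}/K_{bb}$, where

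$$
\langle A\,\delta b^\dagger\rangle=0,\quad \langle A\,\delta a^\dagger\rangle=e^h,\quad \langle A\,\delta a\rangle=e^hZ_{aa},\quad \langle A\,\delta b\rangle=e^hZ_{ab}.
$$

Differentiating at fixed $\lambda$ gives

$$
\dot h=2\,\mathrm{Re}\big[iG\bar Z_{ab}-i\lambda(\bar G+G\bar Z_{aa})\big].
$$

From $M_{ab}=K_{ba}Z_{aa}+K_{bb}Z_{ab}$ we have $K_{bb}|Z_{ab}|\le|M_{ab}|+|K_{ab}|$. Therefore

$$
K_{bb}|\dot h|\le2|G|\big(|M_{ab}|+3|K_{ab}|\big)\le2\sqrt{10}\,|G|c .
$$

The Hamiltonian thus adds at most $15(1+h)|G|c$ to $\dot F$. We add Eq. (16), maximise over $c$, and use $1+h\le1+\ln F_*\le\Lambda$ and $|G|^2/\kappa=\epsilon^2|\ell|^2$. The rate of change of $F$ along $\dot Z_0$ then obeys

$$
\dot F_0\le57\Lambda\epsilon^2|\ell|^2-\kappa nK_{bb}. \tag{17}
$$

*Noise.* Let $\partial$ and $\bar\partial$ be the complex derivatives along $Z+zY$ at $z=0$. By Eqs. (11) and (12), the terms containing $\bar\ell\,\partial F$ cancel, and the drift of $v(F-3)$ is

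$$
v\Big[\dot F_0+2\,\mathrm{Re}\big(\overline{\langle R\rangle}\,\partial F\big)+\partial\bar\partial F+\nu(F-3)\Big]. \tag{18}
$$

Put $\hat Y=K^{1/2}Y\bar K^{1/2}$ and $y=\|\hat Y\|$. We have $R\phi=(\frac12\delta\mathbf a^\dagger\cdot Y\delta\mathbf a^\dagger+\text{const})\phi$, so Wick's theorem gives

$$
\nu-|\langle R\rangle|^2=\tfrac12\mathrm{Tr}\,\hat Y\hat Y^\dagger .
$$

In particular $y^2\le2\nu$. Differentiating $K$ and using $\bar ZK^{1/2}=\bar K^{1/2}\bar Z$ yields

$$
\partial K=K^{1/2}\hat Y\bar ZK^{1/2},\qquad
\partial\bar\partial K=K^{1/2}\big[\hat Y\hat Y^\dagger+(\hat Y\bar Z)^\dagger\hat Y\bar Z\big]K^{1/2}.
$$

Every form $q=\mathbf e^\dagger K\mathbf e$ with a fixed vector $\mathbf e$ therefore satisfies $|\partial q|\le yq$ and $\partial\bar\partial q\le2y^2q$. This covers $K_{aa}$ and $K_{bb}$.

The function $h$ lies below the logarithm of one such form and touches it at $z=0$. Hence $|\partial h|\le y$ and $\partial\bar\partial h\le2y^2$. Since $K_{bb}\le F/2$, it follows that $|\partial F|\le\frac32yF$ and $\partial\bar\partial F\le4y^2F$.

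The last three terms in the bracket of Eq. (18) thus sum to at most

$$
(3\sqrt2+9)\,\nu F\le14\nu F_*=\frac{\nu}{24\epsilon^2}.
$$

By Eq. (14), $\kappa nK_{bb}\ge\nu/(12\epsilon^2)$. Inserting this in Eq. (17) proves the lemma. ∎

### Proof of Theorem 1

Let $t_*$ be the first time at which $t=T$, or $F=F_*$, or $\|\phi-\psi\|=\frac12\|\psi\|$. Up to that time, $\frac12\le\sqrt{v/u}\le\frac32$. For $\epsilon\le1/50$ we have $F_*-3\ge F_*/2$. If $F\ge F_*$ initially, the right-hand side of Eq. (21) below exceeds one and there is nothing to prove.

To justify taking expectations, we also stop when the parameters of $\phi$ leave a large compact set. The estimates below do not depend on that set, and this extra stop almost surely ceases to act as the set grows. Indeed, $F\le F_*$ confines $Z$, and $\|\phi\|$ is comparable to $\|\psi\|$. Diverging mean values would send $\phi/\|\phi\|$ weakly to zero, contradicting its overlap with the continuous path $\psi/\|\psi\|$.

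We first compare the field of $\phi$ with the true field. By Eq. (12), the drift of $\sqrt{uv}$ is

$$
\sqrt{uv}\,\big(\tfrac12\nu-\tfrac14|l-l'|^2\big).
$$

At $t_*$ we have $\mathbb E\sqrt{uv}\ge|\mathbb E\langle\phi|\psi\rangle|=1$, so the integrated drift has non-negative mean. With all integrals running up to $t_*$, this gives

$$
\mathbb E\!\int v|l-l'|^2\le\tfrac32\,\mathbb E\!\int\sqrt{uv}\,|l-l'|^2\le3\,\mathbb E\!\int\sqrt{uv}\,\nu\le6I .
$$

Now $\ell=l+(l'-l)-\langle R\rangle$, while $\mathbb E\int u|l|^2\le N$ and $|\langle R\rangle|^2\le\nu$. Hence

$$
\mathbb E\!\int v|\ell|^2\le3\big(\tfrac94N+6I+I\big)\le7N+21I . \tag{19}
$$

We integrate Eq. (15) and insert Eqs. (13) and (19). For $\epsilon\le1/50$ one has $57\cdot21\,\Lambda\epsilon^2\le1/(48\epsilon^2)$, so the term $21I$ can be absorbed:

$$
\mathbb E\big[v(F-3)\big]_{t_*}+\frac I{48\epsilon^2}\le\Theta,\qquad \Theta=2\sinh^2r+400\Lambda\epsilon^2N . \tag{20}
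$$

To each record we assign a Gaussian state: the normalised $\phi(T)$ if $t_*=T$, and the vacuum otherwise. We bound its mean infidelity with the normalised $\psi(T)$ under the physical probability.

- If $t_*=T$, the infidelity is at most $\|\phi-\psi\|^2/u$. If the error threshold was reached, it is at most $1=4\|\phi-\psi\|^2/u$, evaluated at $t_*$. These records together contribute at most $4I\le192\epsilon^2\Theta$.
- The remaining records have $F=F_*$. Since $u\le4v$, their probability is at most $4\Theta/(F_*-3)\le2688\epsilon^2\Theta$.

Therefore

$$
\text{mean infidelity}\le2880\,\epsilon^2\Theta . \tag{21}
$$

Because $N$ is linear in the initial state, Eq. (21) extends to the mixtures allowed in the theorem. The trace distance between pure states is the square root of their infidelity. Convexity of the trace norm and Jensen's inequality then give $d_G^2\le2880\epsilon^2\Theta$, which implies Eq. (3). ∎

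### Proof of Theorem 2

All orders refer to $s\to\infty$, with $g\propto s^{-2}$ and $\tau\propto s^{-3}$.

*Exact changes of frame.* Substitute $a\to e^{i\theta}(a+\alpha)$ and $b\to b+\beta$. By Eq. (4), the dissipator keeps its form and the Hamiltonian becomes

$$
\omega b^\dagger b-gX(a^\dagger a+\bar\alpha a+\alpha a^\dagger).
$$

Next, transform with $e^{iXQ}$, where $Q=i(\bar\mu a-\mu a^\dagger)$. This operator is the identity outside the pulses. It sends $a\to a+\mu X$ and $P\to P+2Q$.

Its time derivative adds $-iX(\dot\mu a^\dagger-\dot{\bar\mu}a)+fX^2$ to the Hamiltonian, where $f=\mathrm{Im}(\bar\mu\dot\mu)$. The terms containing $\alpha$ become $iX(\dot\mu a^\dagger-\dot{\bar\mu}a)-2fX^2$. The linear coupling cancels, leaving $-fX^2$.

Finally, pass to the interaction picture of $\omega b^\dagger b-fX^2$. There $X$ and $P$ are replaced by the solutions of

$$
\dot x=\omega p,\qquad\dot p=(4f-\omega)x,\qquad x(0)=X,\quad p(0)=P. \tag{22}
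$$

The exact Hamiltonian and jump operator are now

$$
\begin{aligned}
\tilde H&=-gx\,a^\dagger a-g|\mu|^2x^3-gx^2(\mu a^\dagger+\bar\mu a)+\omega pQ+\omega Q^2,\\
\tilde L&=\sqrt\kappa\,(a+\mu x).
\end{aligned} \tag{23}
$$

*The linear motion.* Real pulses have $f=0$. Pulses 1, 2, 4 and 5 have $f\ge0$ and

$$
\int4f\,dt=s,\qquad\int|\mu|^2dt=\frac{s\tau}{8\pi},\qquad\int|\dot\mu|^2dt=\frac{2\pi s}{3\tau}. \tag{24}
$$

In the variables $(x,p/s)$, each of these pulses is a unit shear up to an error $O(\omega s\tau)=O(s^{-2})$. After pulse 1, a quarter period and pulse 2, we therefore have

$$
x=sX+O(1),\qquad p=s^2X+O(s),
$$

where the orders refer to the coefficients of $X$ and $P$.

Let $\mathsf M(t)$ be the transfer matrix of Eq. (22), and $\mathsf R_\vartheta$ that of free motion for a time $\vartheta/\omega$. At the end of pulse 2, the singular value decomposition reads

$$
\mathsf M=\mathsf R_{-\vartheta'}\,\mathrm{diag}(S,1/S)\,\mathsf R_\vartheta ,
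$$

with $S=s^2+O(s)$, $\vartheta'=\pi/2+O(1/s)$ and $\vartheta=O(1/s)$. We define $t_c$ to lie a time $\vartheta'/\omega$ later, so that $\mathsf M(t_c)=\mathrm{diag}(S,1/S)\mathsf R_\vartheta$.

The function $f$ is symmetric about $t_c$. With $\sigma_z=\mathrm{diag}(1,-1)$, this implies

$$
\mathsf M(2t_c-t)=\sigma_z\mathsf M(t)\sigma_z\mathsf R_{2\vartheta},
$$

because both sides solve the same equation and agree at $t=t_c$. The stretching is thus undone exactly, apart from a rotation by $O(1/s)$. At $T=4\pi/\omega$ the transfer matrix is again such a rotation.

*Nominal cost and pulse 6.* By Eqs. (5) and (24), each of pulses 1, 2, 4 and 5 has

$$
\kappa\int|\alpha|^2dt=N_1:=\frac98\frac{\gamma^2}{\Delta^3}\Big(\frac\kappa g\Big)^4 .
$$

For pulse 3 this quantity is smaller by a factor $O(s^{-2})$.

A pulse adds $ig\int|\alpha|^2e^{i\omega t}dt$ to $e^{i\omega t}\beta$. The modulus of this contribution is set by the pulse amplitude and its phase by the timing, so one pulse can cancel any $\beta$ exactly.

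The four large pulses occur at phases $\omega t\to0,\pi/2,3\pi/2,2\pi$, whose phase factors sum to 2. Pulse 6 therefore occurs near $\omega t=3\pi$ and has nominal cost $(2+o(1))N_1$. The total is $(6+o(1))N_1$.

*The limiting channel.* During the pulses, the quantities in Eq. (23) have the following sizes.

| Pulses | $\mu$ | $x$ | $p$ |
|---|---|---|---|
| 1, 5, 6 | $O(s^{1/2})$ | $O(1)$ | $O(s)$ |
| 2, 4 | $O(s^{1/2})$ | $sX+O(1)$ | $O(s^2)$ |
| 3 | $O(s^{-1/2})$ | $s^2X+O(s)$ | $O(s^2)$ |

Split the generator as $\mathcal L_0+\mathcal L_1$, where $\mathcal L_0$ is

- zero during pulses 1, 5 and 6;
- $\kappa|\mu|^2s^2\mathcal D[X]$ during pulses 2 and 4;
- $\kappa\mu^2s^4\mathcal D[X]+ig\mu^2s^6[X^3,\cdot\,]$ during pulse 3;
- the full generator $ig[x\,a^\dagger a,\cdot\,]+\kappa\mathcal D[a]$ between pulses.

Between pulses, $\mathcal L_0$ vanishes on states with an empty cavity. Its dephasing coefficients integrate to $\Delta/6+2\Delta/3+\Delta/6=\Delta$, and its cubic coefficient integrates to $\gamma$. It therefore produces exactly the right-hand side of Eq. (6).

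The remainder $\mathcal L_1$ is a finite sum of left and right multiplications by monomials in the mode operators. By the table, its coefficients have absolute time integrals $O(s^{-1/2})$. The largest comes from $\omega pQ$ in pulses 2 and 4.

To control these unbounded terms, use the weighted norms $\|A\|_{(m)}=\|\mathcal N^mA\mathcal N^m\|_1$. For each $m$ there is an $m'$ such that the propagators of $\mathcal L_0$ are bounded from $\|\cdot\|_{(m')}$ to $\|\cdot\|_{(m)}$, uniformly in $s$.

It suffices to check this on positive operators, where it is a moment bound. Between pulses it follows as in Eq. (9), because $gx=O(1)$. During pulses the propagator is a mixture of unitaries $e^{i(\gamma'X^3+\eta X)}$, with $\gamma'$ bounded and $\eta$ Gaussian of bounded variance. These shift $P$ by a polynomial in $X$, which gives the bound.

Now iterate Duhamel's formula $J$ times, keeping the full propagator as the last factor to act. That propagator is a trace-norm contraction, so uniformly in $t$,

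$$
\tilde\rho(t)=\sum_{j<J}\rho_j(t)+\mathcal R_J(t),\qquad
\|\rho_j\|_{(m)}=O(s^{-j/2}),\quad\|\mathcal R_J\|_1=O(s^{-J/2}). \tag{25}
$$

Here $\rho_0$ is the solution for $\mathcal L_0$. At time $T$ the frames differ from the original one only by a cavity phase and a vanishing mechanical rotation. Taking $J=1$ proves Eq. (6).

*The true cost.* In the final frame, the physical photon number is $(\alpha+d)^\dagger(\alpha+d)$ with $d=a+\mu x$. We must show that the fluctuation $d$ contributes negligibly.

In Eq. (1) the coupling commutes with $a^\dagger a$. The moment $m_2=\mathrm{Tr}\,\rho(a^\dagger a+1)^2$ therefore obeys $\dot m_2\le\text{const}\cdot|\xi|\,m_2^{3/4}$. Both $\int|\xi|dt$ and $|\alpha|$ are $O(s^{11/2})$, which gives the crude bound $\mathrm{Tr}\,\tilde\rho(d^\dagger d)^2=O(s^{22})$.

Now use

$$
d^\dagger d\le\min(d^\dagger d,s^{22})+s^{-22}(d^\dagger d)^2 .
$$

The table gives $d^\dagger d\le O(s^3)\,\mathcal N$. Applying Eq. (25) with $J=44$ to the first term yields $\mathrm{Tr}\,\tilde\rho\,d^\dagger d=O(s^3)$.

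By the triangle inequality, $\sqrt N$ differs from $(\kappa\int|\alpha|^2dt)^{1/2}$ by $O(s^{3/2})$. The latter quantity is of order $s^4$, so $N=(6+o(1))N_1$, which is Eq. (7). ∎

### Proof of Theorem 3

*Lower bound.* By Hudson's theorem [17], the Wigner function of a non-Gaussian pure state takes a negative value $-W_0/\pi$ at some point. If $\delta\le W_0/4$, the prepared state has $W\le-W_0/(2\pi)$ there. Equation (2) gives $d_G\ge W_0/4$, and Theorem 1 yields the lower bound with $C_1=W_0^2/(16C_0)$.

*Universality of the gates.* Rotations, displacements and cubic phase gates form a universal set [18]. We include a proof in the strong operator topology, using a conjugation limit familiar from bilinear control [19].

Let $\mathbb G$ be the strong closure, within the unitaries, of the group generated by these gates and global phases. Let $\mathcal V$ be the vector space of real polynomials $V$ such that $e^{itV(X)}\in\mathbb G$ for all real $t$. Displacing $X^3$ shows that $\mathcal V$ contains all polynomials of degree at most three. A rotation then gives $e^{itP^2}\in\mathbb G$.

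For $V\in\mathcal V$,

$$
e^{-ijV(X)}e^{itP^2/j^2}e^{ijV(X)}=e^{it(P/j+2V'(X))^2}\longrightarrow e^{4itV'(X)^2}\qquad(j\to\infty).
$$

The convergence is strong because the generators converge on the Schwartz space, which is a common core. By polarisation, $V_1'V_2'\in\mathcal V$ whenever $V_1,V_2\in\mathcal V$. Taking $V_2=X^3$ raises the degree by one, so $\mathcal V$ contains all polynomials.

Polynomial approximation on compact intervals now gives $e^{it\cos(\lambda X+\varphi)}\in\mathbb G$. Rotations and the Trotter formula give $e^{iA}\in\mathbb G$ for every self-adjoint $A$ in the linear span of the displacement operators.

That span is an irreducible unital $*$-algebra. By Kaplansky's density theorem, every bounded self-adjoint operator is a strong limit of a bounded net of such $A$. Every unitary is the exponential of $i$ times a bounded self-adjoint operator, so $\mathbb G$ contains all unitaries.

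*Upper bound.* Choose a finite gate sequence that takes $|0\rangle$ within trace distance $\delta/3$ of $|\Psi\rangle$. Its cubic strengths $\gamma_j$ may be taken positive, since a half-period rotation reverses $X$. Choose $\Delta$ so small that adding the dephasing of Eq. (6) to each cubic gate changes the result by less than $\delta/3$. These choices depend only on $\Psi$ and $\delta$.

Each cubic gate is implemented by pulses 1 to 5, and each rotation by waiting. A displacement by $z$ needs no pulse: replacing $\beta$ by $\beta-z$ in Eq. (4) displaces the state in the moving frame by $z$.

A single final pulse, placed within two further full periods, sets $\beta=0$. Before that pulse, $|\beta|\le g\int|\alpha|^2dt+O(1)$. It therefore has $\mu=O(s^{1/2})$ and, to leading order, at most doubles the cost.

We restart the interaction picture after each gate. The number of gates is fixed, and rotations and fixed displacements are bounded in the weighted norms. Equation (25) and the estimate of the true cost therefore hold for the whole sequence.

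For sufficiently small $g$, the total error is then below $\delta$, the duration is bounded independently of $g$, and

$$
N\le\big(9+o(1)\big)\,\Delta^{-3}\sum_j\gamma_j^2\,\Big(\frac\kappa g\Big)^4 .
$$

This proves Eq. (8). ∎

### Data availability

All results are analytical, and no data were generated.
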